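\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Heisenberg Calculus and the Duistermaat--Singer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

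\begin{document}

\begin{abstract}
An order-preserving isomorphism between algebras of classical pseudodifferential operators is conjugation by a Fourier integral operator.
We solve the corresponding isomorphism problem for the Heisenberg calculus on a closed contact manifold, and more generally on a closed filtered manifold whose osculating groups are non-abelian on a dense set.
Every order-preserving isomorphism is conjugation by a filtered diffeomorphism composed with an invertible pseudodifferential operator of complex order.
For the algebras of operators of order zero, this describes all algebra isomorphisms.
In particular, the algebra of order zero determines the manifold and its filtration.
The proof is by means of a radial differential equation for the Schwartz kernel of the intertwining operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

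A contact diffeomorphism induces an isomorphism between algebras of Heisenberg pseudodifferential operators.
For classical operators, the isomorphisms that come from diffeomorphisms are a small part of a much larger family, which was determined by Duistermaat and Singer \cite{DS76}.
To our knowledge, the corresponding problem for the Heisenberg calculus has remained open.
In this paper we solve it for contact manifolds, and at the same time for every equiregular bracket generating distribution of step at least two.

\subsection{Operators on filtered manifolds}
A filtered manifold is a smooth manifold $M$ with subbundles
\[ 0=H^0\subset H^1\subset\cdots\subset H^r=TM\qquad [\Gamma(H^i),\Gamma(H^j)]\subset \Gamma(H^{i+j})\]
where $H^j=TM$ for $j>r$.
For a contact manifold, $r=2$ and $H^1$ is the contact bundle.
A diffeomorphism is {\em filtered} if its derivative matches the subbundles $H^j$ on the two sides.
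The group of filtered diffeomorphisms of $M$ is denoted $\Aut(M,H)$.

There is a pseudodifferential calculus on $M$ in which sections of $H^j$ have order $j$.
For contact manifolds it is the Heisenberg calculus of \cite{Ta84,BG88}.
The general case is treated in \cite{vEY19}, and complex orders in \cite{DH20,DH22}.
For a complex vector bundle $E$ we write $\Psi^z(M;E)$ for the operators of order $z\in\CC$, and
\[ \Psi(M;E):=\bigcup_{m\in\ZZ}\Psi^m(M;E)\]
The principal symbol of an operator at $y\in M$ is a homogeneous convolution operator on a nilpotent Lie group $G_y$, the osculating group.

We call the filtered manifold $M$ {\em non-abelian} if $G_y$ is non-abelian for all $y$ in a dense subset of $M$.
This is the case whenever $H^1\ne TM$ and the filtration is generated from $H^1$ by brackets.
Contact manifolds, Engel manifolds and quaternionic contact manifolds are examples.
The isomorphism type of $G_y$ is allowed to vary with $y$.

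\subsection{The theorem of Duistermaat and Singer}
An algebra isomorphism is {\em order-preserving} if it maps $\Psi^m$ onto $\Psi^m$ for every $m\in\ZZ$.
The classical calculus corresponds to the trivial filtration $H^1=TM$.
In this case Duistermaat and Singer prove that an order-preserving isomorphism is conjugation by an invertible Fourier integral operator, under the assumption $H^1(S^*M;\CC)=0$.
Mathai and Melrose \cite{MM17} remove the cohomological assumption and allow vector bundles.
Semiclassical versions are due to Colin de Verdi\`ere \cite{CdV09} and Christianson \cite{Ch11}.

The classical proof starts from the commutative algebra $\Psi^0/\Psi^{-1}=C^\infty(S^*M)$.
An isomorphism gives a map of cosphere bundles, which is shown to be a contact transformation.
This transformation is quantized, and what is left of the isomorphism is removed one order at a time.

Neither step is available on a general filtered manifold.
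The algebra of principal symbols is noncommutative, and it depends only on the bundle of osculating groups.
It therefore fails to distinguish contact structures that are not contactomorphic (Example \ref{ex:sphere}).
Moreover, to proceed one order at a time one would have to solve commutator equations in the convolution algebras of a varying family of nilpotent groups.

What is known in the filtered case is the invariance of the calculus under filtered diffeomorphisms \cite{BG88,vEY19}.
For contact manifolds, this invariance underlies the theory of the contact degree of Epstein and Melrose \cite{EM98}, recently extended to families in \cite{DGMR26}.
Our result is a converse to the invariance theorem.

\subsection{Our isomorphism theorem}
If $\varphi\colon M\to M'$ is a diffeomorphism and $E'$ is a vector bundle on $M'$, we denote by
\[ \varphi_*\colon C^\infty(M;\varphi^*E')\to C^\infty(M';E')\]
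the transport of sections.
All algebra isomorphisms are $\CC$-linear.
They are not assumed to be continuous, or to respect adjoints.

\begin{theorem}\label{thm:main}
Let $M$, $M'$ be closed connected non-abelian filtered manifolds, with complex vector bundles $E$, $E'$ of positive rank.
Let $\alpha$ be either
\begin{itemize}
\item[(a)] an order-preserving algebra isomorphism $\Psi(M;E)\to\Psi(M';E')$, or
\item[(b)] an arbitrary algebra isomorphism $\Psi^0(M;E)\to\Psi^0(M';E')$.
\end{itemize}
Then there are a filtered diffeomorphism $\varphi\colon M\to M'$, a number $z\in\CC$, and an invertible operator
\[ A\in\Psi^z(M;E,\varphi^*E')\qquad A^{-1}\in\Psi^{-z}(M;\varphi^*E',E)\]
such that
\begin{equation}\label{eq:main}
\alpha(P)=\varphi_*A\,P\,A^{-1}\varphi_*^{-1}
\end{equation}
The pair $(z,\varphi)$ is unique, and $A$ is unique up to a scalar factor.
\end{theorem}

Conversely, \eqref{eq:main} always defines an isomorphism of either kind.
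Thus the role of the invertible Fourier integral operators is played by the operators $\varphi_*A$ alone.
For scalar operators we obtain the following.

\begin{corollary}\label{cor:main}
Let $M$, $M'$ be closed connected non-abelian filtered manifolds.
The algebras $\Psi^0(M)$ and $\Psi^0(M')$ are isomorphic if and only if there is a filtered diffeomorphism $M\to M'$.
The group of outer automorphisms of $\Psi^0(M)$ is
\[ \Out\Psi^0(M)\cong\CC\times\Aut(M,H)\]
\end{corollary}

\subsection{Orders at a point and radial vector fields}
A standard argument, recalled in the appendix, shows that $\alpha(P)=UPU^{-1}$ for an invertible operator $U$.
We work directly with the Schwartz kernel of $U$.
The steps are as follows.

\begin{itemize}
\item In section \ref{sec:center} we show that a symbol of order at most zero that is polynomial along the coadjoint flows is constant.
This is where the osculating group has to be non-abelian.
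\item In section \ref{sec:order} we define the order of an operator {\em at a point} $y$, through its action on distributions that are singular only at $y$.
We prove that this order can be detected by commutators.
\item In section \ref{sec:diffeo} we deduce that $\alpha$ preserves the order at a point.
This gives the filtered diffeomorphism $\varphi$.
It also shows that, to leading order at $y$, $\alpha$ shifts the radial vector field centered at $y$ by a scalar $z(y)$.
\item In section \ref{sec:kernel} we convert this shift into a differential equation for the kernel of $U$.
The equation forces $z$ to be constant, and the kernel to be polyhomogeneous.
\end{itemize}

The proof of Theorem \ref{thm:main} is completed in section \ref{sec:proof}.

Two of these steps adapt older ideas.
For differential operators, the order at a point is the local degree of Rothschild and Stein \cite{RS76}.
The use of a radial vector field to characterize polyhomogeneous distributions goes back to Melrose, and is developed by Joshi in \cite{Jo97}.

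\section{The calculus on a filtered manifold}\label{sec:calculus}

In this section we set up notation and list the results about the calculus that we use.
Proofs can be found in \cite{vEY19}, \cite[Section 3]{DH22} and \cite{DH20}.
For the passage between kernels and polyhomogeneous symbols, see also \cite{CY22}.

\subsection{Osculating groups}
Let $M$ be a closed connected filtered manifold of dimension $d$.
The bracket of vector fields makes
\[ \g_y:=\bigoplus_{j=1}^r H^j_y/H^{j-1}_y\]
a graded nilpotent Lie algebra, and $G_y$ is the corresponding simply connected group.
We denote by $M^\circ$ the set of points at which $\g_y$ is non-abelian.
It is an open set.

An {\em adapted frame} is a local frame $X_1,\dots,X_d$ of $TM$, with integer weights $1\le w_i\le r$, such that the $X_i$ with $w_i\le j$ span $H^j$.
It identifies $\g_y$ and $\g_y^*$ with $\RR^d$.
For $\eta\in\g_y^*$, $t>0$ and a multi-index $\gamma$ we put
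\[ t\cdot\eta=(t^{w_1}\eta_1,\dots,t^{w_d}\eta_d)\qquad \|\eta\|=\max_i|\eta_i|^{1/w_i}\]
\[ |\gamma|=\sum w_i\gamma_i\qquad Q=\sum w_i\]
Homogeneity always refers to the dilations $\eta\mapsto t\cdot\eta$.
Note that $|\gamma|$ is a weighted length.

\subsection{Kernels and symbols}
Fix a positive density on $M$, and a Hermitian metric and a connection $\nabla$ on each vector bundle.
The delta function at $y$ is regarded as a linear map
\[ \delta_y\colon E_y\to\mathcal{D}'(M;E)\]
If an operator $P$ is continuous on distributions, its Schwartz kernel $K_P(x,y)$ is a smooth function of $y$ with values in distributions in $x$, namely
\[ K_P(\,\cdot\,,y)=P\delta_y\]
Given an adapted frame, write
\[ x=\exp\Big(\sum\xi_iX_i\Big)y\]
for $y$ in a small coordinate neighborhood and $\xi$ in a small ball around $0\in\RR^d$.
Then $(y,\xi)$ are coordinates on an open set $\Omega\subset M\times M$, in which the diagonal is $\xi=0$.
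We call $\Omega$ a {\em patch}.
On a patch we use fixed local trivializations of the vector bundles.

For $\nu\in\RR$, let $S^\nu$ be the space of smooth functions $p(y,\eta)$, defined for $|\eta|\ge1$, such that
\[ |\partial_y^\beta\partial_\eta^\gamma p(y,\eta)|\le C_{\beta\gamma}\|\eta\|^{\nu-|\gamma|}\]
locally uniformly in $y$.
A smooth function $p(y,\eta)$ is {\em polyhomogeneous} of order $z$ if there are smooth functions $p_j$, homogeneous of degree $z-j$ in $\eta\ne0$, with
\[ p-\sum_{j<n}p_j\in S^{\re z-n}\qquad n=0,1,2,\dots\]
An operator $P$ belongs to $\Psi^z(M;E,E')$ if and only if $K_P$ is smooth off the diagonal and, for every patch $\Omega$ and every $\chi\in C_c^\infty(\Omega)$, the Fourier transform of $\chi K_P$ in $\xi$ is polyhomogeneous of order $z$.
For a kernel with compact support in one patch, it suffices to check the condition in that patch.
The cited papers center the exponential coordinates at $x$ instead of $y$.
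This makes no difference, because the calculus is closed under transposition.

Two facts follow from elementary properties of the Fourier transform.
For each $L$, the kernels of operators in $\Psi^{-k}$ are of class $C^L$ if $k$ is large enough.
Conversely, an operator of integer order with a $C^L$ kernel belongs to $\Psi^{-L}$.

\subsection{Properties of the calculus}
Let $\Sigma^m_y$ be the space of smooth functions $\g_y^*\setminus0\to\End E_y$ that are homogeneous of degree $m$.
The Fourier transform, in exponential coordinates, turns the composition of convolution operators on $G_y$ into an associative product
\[ *\colon\Sigma^m_y\times\Sigma^k_y\to\Sigma^{m+k}_y\]
The principal symbol $\sigma^m_y(P)\in\Sigma^m_y$ is the leading term $p_0(y,\cdot\,)$ for a cut-off $\chi$ that is $1$ near $(y,0)$, normalized so that $\sigma^0_y(1)=1$.
We use the following results.

\begin{itemize}
\item[(P1)] Operators in the calculus are continuous on smooth sections and on distributions.
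We have $\Psi^z\Psi^{z'}\subset\Psi^{z+z'}$.
The calculus is closed under formal adjoints, and is invariant under filtered diffeomorphisms.
If $X\in\Gamma(H^j)$ then $\nabla_X\in\Psi^j$.
\item[(P2)] The principal symbol is multiplicative.
An operator $P\in\Psi^m$ is in $\Psi^{m-1}$ if and only if $\sigma_y^m(P)=0$ for all $y$.
In particular, $[f,\Psi^m]\subset\Psi^{m-1}$ for $f\in C^\infty(M)$.
\item[(P3)] The intersection $\Psi^{-\infty}$ of all $\Psi^m$ is the algebra of operators with smooth kernel.
A series of operators whose integer orders tend to $-\infty$ has an asymptotic sum in the calculus.
\item[(P4)] For each $z\in\CC$ there is an invertible operator in $\Psi^z(M;E)$ with inverse in $\Psi^{-z}(M;E)$.
\item[(P5)] The $*$-algebra $\Sigma^0_y$ acts faithfully by bounded operators on $L^2(G_y;E_y)$.
(See also \cite{CGGP92}.)
\end{itemize}

\section{The center of the symbol algebra}\label{sec:center}

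In this section we identify the symbols of order zero that are central.
We prove a somewhat stronger statement, which is needed in section \ref{sec:order}.

\subsection{Lines in coadjoint orbits}
Let $X\in\Gamma(H^j)$, and let $Y\in\g_y$ be its class in $H^j_y/H^{j-1}_y$.
We use the same letter $Y$ for the symbol $\sigma^j_y(\nabla_X)$, and we put
\[ L_Ys:=Y*s-s*Y\]
On convolution kernels, the two products with $Y$ are the left and right invariant vector fields determined by $Y$.
Their difference generates conjugation by $\exp tY$, which is linear and volume preserving in exponential coordinates.
After a Fourier transform we get
\begin{equation}\label{eq:coadjoint}
(L_Ys)(\eta)=\pm\frac{d}{dt}\Big|_{t=0}s(\eta\circ e^{t\ad Y})
\end{equation}
The sign depends on conventions, and plays no role.

\begin{lemma}\label{lem:lines}
Let $\g$ be a non-abelian graded nilpotent Lie algebra.
Let $s\in C^\infty(\g^*\setminus0)$ be homogeneous of degree $-a\le0$.
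Suppose that for every homogeneous $Y\in\g$ there is an $n$ with $L_Y^ns=0$.
Then $s$ is constant. In particular, $s=0$ if $a>0$.
\end{lemma}

\begin{proof}
Let $\mathfrak{c}$ be the last nonzero term of the lower central series of $\g$, and let $\mathfrak{b}$ be the term before it.
These are graded subspaces, with
\[ [\mathfrak{b},\g]=\mathfrak{c}\qquad[\mathfrak{c},\g]=0\qquad 0\ne\mathfrak{c}\ne\g\]
Take $\eta\in\g^*$ with $\eta|_{\mathfrak c}\ne0$. Such $\eta$ are dense.
There is a homogeneous $Y\in\mathfrak{b}$ with
\[ \ell:=\eta\circ\ad Y\ne0\]
Note that $\ell$ depends only on $Y$ and $\eta|_{\mathfrak c}$, and that $\ell$ vanishes on $\mathfrak{c}$.
Since $(\ad Y)^2=0$,
\[ \eta\circ e^{t\ad Y}=\eta+t\ell\]
This line does not pass through $0$, so $s$ is bounded on it.
By \eqref{eq:coadjoint} and the hypothesis, $s(\eta+t\ell)$ is a polynomial in $t$.
It is therefore independent of $t$.

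Let $\ell_0$ be the nonzero homogeneous component of $\ell$ of lowest weight, say $w$.
As $t\to+\infty$ we have
\[ \eta_t:=t^{-1/w}\cdot(\eta+t\ell)\to\ell_0\qquad s(\eta)=t^{-a/w}s(\eta_t)\]
If $a>0$ it follows that $s(\eta)=0$, and we are done.
If $a=0$ we find $s(\eta)=s(\ell_0)$.

In the second case, fix a nonzero $\eta'\in\g^*$ that vanishes on $\mathfrak{c}$.
For $\varepsilon>0$, repeat the argument with $\eta'+\varepsilon\eta$ and the same $Y$.
This replaces $\ell_0$ by $\varepsilon\ell_0=\varepsilon^{1/w}\cdot\ell_0$.
Hence
\[ s(\eta'+\varepsilon\eta)=s(\ell_0)=s(\eta)\]
Letting $\varepsilon\to0$ gives $s(\eta)=s(\eta')$.
\end{proof}

\subsection{Central symbols}

\begin{proposition}\label{prop:center}
If $M$ is non-abelian, the elements of degree zero in the center of the graded algebra $\bigoplus_m\Psi^m(M;E)/\Psi^{m-1}(M;E)$ are the functions $f\in C^\infty(M)$.
\end{proposition}

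\begin{proof}
Functions are central by (P2).
Let $s$ be a central element of degree zero.
It commutes with the endomorphisms of $E$, so it is scalar valued.
It commutes with the symbols of the operators $\nabla_X$, so $s(y,\eta)$ is independent of $\eta$ for $y\in M^\circ$, by Lemma \ref{lem:lines}.
By continuity the same is true for all $y$.
\end{proof}

\section{The order of an operator at a point}\label{sec:order}

In this section we introduce a second filtration of $\Psi=\Psi(M;E)$, in which functions that vanish at a given point have negative order.
Our aim is Proposition \ref{prop:commutator}, which recovers this filtration from commutators.
The point $y\in M$ is fixed throughout the section.

\subsection{Distributions with one singular point}
For $m\in\ZZ$ let
\[ V^m_y:=\{P\delta_y\mid P\in\Psi^m\}\]
Choose an adapted frame, and use $\xi$ as coordinates on $M$ centered at $y$.
By section \ref{sec:calculus}, $V^m_y$ consists of the distributions with values in $\Hom(E_y,E)$ that are smooth away from $y$ and whose Fourier transform, after a cut-off, is polyhomogeneous of order $m$.
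The map $P\delta_y\mapsto\sigma^m_y(P)$ is well defined, and identifies
\[ V^m_y/V^{m-1}_y=\Sigma^m_y\]
A distribution supported at $y$ has a polynomial Fourier transform.
Therefore,
\begin{equation}\label{eq:support}
\text{an element of $V_y^{-1}$ that is supported at $y$ is zero.}
\end{equation}

\begin{definition}
For $k\in\ZZ$, the space of operators of {\em order $k$ at $y$} is
\[ \F^k_y:=\{P\in\Psi\mid PV^m_y\subset V_y^{m+k}\text{ for all }m\in\ZZ\}\]
\end{definition}

We have $\Psi^k\subset\F_y^k$ and $\F_y^k\F_y^l\subset\F_y^{k+l}$, while $1\notin\F_y^{-1}$.

We extend $\xi_i$ and $\partial_i=\partial/\partial\xi_i$ to $M$ by means of a cut-off that is $1$ near $y$.
The Fourier transform shows that
\begin{equation}\label{eq:xi}
\xi_i\in\F_y^{-w_i}\qquad\partial_i\in\F_y^{w_i}
\end{equation}
It also shows that the {\em radial vector field}
\[ R_y:=\sum w_i\xi_i\partial_i\in\F^0_y\]
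satisfies
\begin{equation}\label{eq:radialV}
(R_y+Q+m)V^m_y\subset V_y^{m-1}
\end{equation}
Indeed, the Fourier transform takes $R_y+Q$ to $-\sum w_i\eta_i\,\partial/\partial\eta_i$.
By \eqref{eq:radialV}, a different choice of frame, trivialization or cut-off changes $R_y$ by an element of $\F_y^{-1}$.
Another consequence of \eqref{eq:radialV} is
\begin{equation}\label{eq:radialF}
[R_y,P]+mP\in\F_y^{m-1}\qquad P\in\F_y^m
\end{equation}

For $a\ge0$, let $I^a_y\subset C^\infty(M)$ be the ideal of functions whose Taylor series at $y$ contains only monomials $\xi^\gamma$ with $|\gamma|\ge a$.
Thus $I^1_y$ consists of the functions that vanish at $y$.

\begin{lemma}\label{lem:ideals}
We have $I^a_y=C^\infty(M)\cap\F_y^{-a}$.
The subspace $H^j_y$ is the common kernel of the differentials $df_y$ with $f\in I_y^{j+1}$.
\end{lemma}

\begin{proof}
Near $y$, a function $f\in I^a_y$ is a finite sum of terms $g\xi^\gamma$ with $g$ smooth and $|\gamma|\ge a$.
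So $f\in\F_y^{-a}$ by \eqref{eq:xi}.
Conversely, let $f\in\F_y^{-a}$ and $|\gamma|<a$.
Then $f\partial^\gamma\delta_y=0$ by \eqref{eq:support}, and hence $\partial^\gamma f(y)=0$.
The last statement holds because the $d\xi_i$ are dual to the $X_i$ at $y$.
\end{proof}

\subsection{Taylor expansion of an operator}
A product such as $\Psi^lI_y^a$ denotes the set of finite sums of products.

\begin{lemma}\label{lem:hadamard}
If $P\in\Psi^l$ and $P\delta_y=0$, then $P\in\Psi^lI_y^1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off that is $1$ near $y$, with support in a small convex coordinate neighborhood $O$.
Since $1-\chi\in I^1_y$, it suffices to treat $P\chi$.

For $y'\in O$, use a cut-off in $\xi$ to write $K_P(x,y')=K_1+K_2$, where $K_1$ has a polyhomogeneous Fourier transform $p(y',\eta)$ and $K_2$ is smooth.
Both terms vanish at $y'=y$.
Then
\[ p(y',\eta)=\sum_i(y_i'-y_i)\,q_i(y',\eta)\qquad q_i(y',\eta)=\int_0^1\frac{\partial p}{\partial y_i'}(y+t(y'-y),\eta)\,dt\]
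Each $q_i$ is polyhomogeneous of order $l$, and its inverse Fourier transform has compact support in $\xi$.
The same formula, at fixed $x$, applies to $K_2$.
Multiplication of a kernel by a function of $y'$ is composition on the right with that function.
Thus $P\chi=\sum P_if_i$ with $P_i\in\Psi^l$ and $f_i(y')=\chi(y')(y'_i-y_i)$.
\end{proof}

\begin{proposition}\label{prop:taylor}
For $k\le l$,
\[ \F_y^k\cap\Psi^l=\sum_{b=0}^{l-k}\Psi^{k+b}I_y^b\]
\end{proposition}

\begin{proof}
The right hand side is contained in the left hand side by Lemma \ref{lem:ideals}.
For the other inclusion it suffices to show that, for $0\le a<l-k$,
\begin{equation}\label{eq:step}
\F^k_y\cap\Psi^lI_y^a\subset\Psi^{k+a}I_y^a+\big(\F_y^k\cap\Psi^lI_y^{a+1}\big)
\end{equation}
Write an element of the left hand side as
\[ P=\sum_{|\gamma|=a}P_\gamma\xi^\gamma+P'\qquad P_\gamma\in\Psi^l,\quad P'\in\Psi^lI_y^{a+1}\]
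Let $|\gamma|=a$.
The distribution $\partial^\gamma\delta_y\in V_y^a$ is annihilated by $I_y^{a+1}$, and by every monomial $\xi^{\gamma'}$ with $|\gamma'|=a$ and $\gamma'\ne\gamma$.
Therefore
\[ \pm\gamma!\,P_\gamma\delta_y=P\partial^\gamma\delta_y\in V_y^{k+a}\]
Choose $P'_\gamma\in\Psi^{k+a}$ with $P'_\gamma\delta_y=P_\gamma\delta_y$.
Then $P_\gamma-P'_\gamma\in\Psi^lI^1_y$ by Lemma \ref{lem:hadamard}.
Hence $P-\sum P'_\gamma\xi^\gamma$ belongs to $\Psi^lI_y^{a+1}$, as well as to $\F^k_y$.
This proves \eqref{eq:step}.
\end{proof}

\subsection{Commutators}

\begin{proposition}\label{prop:commutator}
Let $y\in M^\circ$, and let $w\ge1$ be an integer.
Suppose that $B\in\F_y^0$ satisfies
\[ [B,\Psi^m]\subset\F_y^{m-w}\qquad\text{for all }m\in\ZZ\]
Then $B\in\CC+\F_y^{-w}$.
\end{proposition}

\begin{proof}
Assume that $B\in\F_y^{-a}$ with $0\le a<w$.
We show that $B\in\CC+\F_y^{-1}$ if $a=0$, and that $B\in\F_y^{-a-1}$ if $a>0$.
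Subtracting a constant from $B$ does not change the commutators, so the proposition follows by induction.

Let $s\in\Sigma_y^{-a}$ be the class of $B\delta_y$.
For $P\in\Psi^m$ we have $[B,P]\delta_y\in V_y^{m-a-1}$. Therefore,
\begin{equation}\label{eq:right}
\text{the class of $BP\delta_y$ in $\Sigma_y^{m-a}$ is $\sigma_y^m(P)*s$.}
\end{equation}
It thus suffices to prove that $s$ is a constant scalar, which for $a>0$ means that $s=0$.

If $T$ is an endomorphism of $E$, then $BT\delta_y=(B\delta_y)T(y)$.
By \eqref{eq:right} we get $T(y)s=sT(y)$.
So $s$ is scalar valued, and it remains to verify the hypothesis of Lemma \ref{lem:lines}.

Let $X\in\Gamma(H^j)$ have class $Y\in\g_y$.
By Proposition \ref{prop:taylor}, $B$ is a finite sum
\[ B=\sum_iP_if_i\qquad P_i\in\Psi^{b_i-a},\quad f_i\in I_y^{b_i}\]
We apply $B$ to $\nabla_X^n\delta_y$ and move the functions $f_i$ to the right,
\[ B\nabla_X^n\delta_y=\sum_{k=0}^n(-1)^k\binom nk\sum_i(X^kf_i)(y)\,P_i\nabla_X^{n-k}\delta_y\]
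The function $X^kf_i$ is an iterated commutator of $\nabla_X$ with $f_i$, and so it belongs to $\F_y^{kj-b_i}$.
By Lemma \ref{lem:ideals} it vanishes at $y$ if $kj<b_i$.
The terms with $kj>b_i$ belong to $V_y^{nj-a-1}$.
Hence \eqref{eq:right} gives
\begin{equation}\label{eq:binomial}
Y^n*s=\sum_{k=0}^n\binom nk s_k*Y^{n-k}\qquad n=0,1,2,\dots
\end{equation}
where the powers of $Y$ are taken for the product $*$, and
\[ s_k:=(-1)^k\sum_{i:\,b_i=kj}(X^kf_i)(y)\,\sigma_y^{b_i-a}(P_i)\]
The $s_k$ do not depend on $n$, and $s_k=0$ for large $k$.
On the other hand, in any associative algebra,
\[ Y^n*s=\sum_{k=0}^n\binom nk(L_Y^ks)*Y^{n-k}\]
Comparing with \eqref{eq:binomial}, we obtain $L_Y^ns=s_n$ by induction on $n$.
Thus $L_Y^ns=0$ for large $n$, and Lemma \ref{lem:lines} applies.
\end{proof}

\section{The diffeomorphism}\label{sec:diffeo}

In this section and the next, $M$ and $M'$ are as in Theorem \ref{thm:main}, and
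\[ \alpha\colon\Psi(M;E)\to\Psi(M';E')\]
is an order-preserving isomorphism.
By Proposition \ref{prop:spatial} in the appendix, $\alpha(P)=UPU^{-1}$, where $U$ is a topological isomorphism both on smooth sections and on distributions.
Here we construct the diffeomorphism $\varphi$, and a function $z$ that will turn out to be the order of $U$.

\subsection{Invariance of the order at a point}
By Proposition \ref{prop:center}, $\alpha$ induces an algebra isomorphism $C^\infty(M)\to C^\infty(M')$.
Every such isomorphism comes from a diffeomorphism $\varphi\colon M\to M'$. Thus,
\begin{equation}\label{eq:phi}
\alpha(f)-f\circ\varphi^{-1}\in\Psi^{-1}\qquad f\in C^\infty(M)
\end{equation}

\begin{proposition}\label{prop:invariance}
If $y\in M^\circ$ and $y'=\varphi(y)\in(M')^\circ$, then $\alpha(\F_y^k)=\F_{y'}^k$ for all $k\in\ZZ$.
\end{proposition}

\begin{proof}
We first show, by induction on $w$, that
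\begin{equation}\label{eq:alphaI}
\alpha(I_y^w)\subset\F_{y'}^{-w}
\end{equation}
For $w=0$ and $w=1$ this follows from \eqref{eq:phi}.
Let $w\ge2$, $f\in I_y^w$ and $P\in\Psi^m$.
By (P2) and Proposition \ref{prop:taylor},
\[ [f,P]\in\F_y^{m-w}\cap\Psi^{m-1}=\sum_{b=0}^{w-1}\Psi^{m-w+b}I_y^b\]
Only ideals $I_y^b$ with $b<w$ appear in this sum.
The induction hypothesis therefore gives
\[ [\alpha(f),\alpha(P)]\in\F_{y'}^{m-w}\]
Since $\alpha$ maps $\Psi^m$ onto $\Psi^m$, Proposition \ref{prop:commutator} shows that $\alpha(f)\in c+\F_{y'}^{-w}$ for a constant $c$.
We have $c=0$ because $\alpha(f)\in\F_{y'}^{-1}$.
This proves \eqref{eq:alphaI}.

Proposition \ref{prop:taylor} and \eqref{eq:alphaI} imply $\alpha(\F^k_y)\subset\F^k_{y'}$.
The same argument applies to $\alpha^{-1}$.
\end{proof}

\begin{corollary}\label{cor:filtered}
The diffeomorphism $\varphi$ is filtered.
\end{corollary}

\begin{proof}
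Let $y$, $y'$ be as in Proposition \ref{prop:invariance}, and $f\in I_y^w$.
By Proposition \ref{prop:taylor},
\[ \alpha(f)\in\F_{y'}^{-w}\cap\Psi^0\subset\Psi^0I_{y'}^w+\Psi^{-1}\]
Take principal symbols, and evaluate a diagonal matrix entry at a fixed $\eta\ne0$ in an adapted frame.
By \eqref{eq:phi}, this expresses $f\circ\varphi^{-1}$ near $y'$ as a combination of elements of $I^w_{y'}$ with smooth coefficients.
Hence $f\circ\varphi^{-1}\in I_{y'}^w$.
By symmetry, $\varphi$ matches $I_y^w$ with $I_{y'}^w$ for all $w$.
Lemma \ref{lem:ideals} then gives $d\varphi(H^j_y)=H^j_{y'}$.
These points $y$ form the intersection of two dense open sets, so the equality holds on all of $M$ by continuity.
\end{proof}

\subsection{The shift of the radial vector field}\label{sec:shift}
By Corollary \ref{cor:filtered} and (P1), we may replace $E'$ by $\varphi^*E'$ and $U$ by $\varphi_*^{-1}U$.
From here until the end of section \ref{sec:kernel} we therefore assume that
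\[ M'=M\qquad\varphi=\mathrm{id}\]
We write $R_y$ and $R'_y$ for the radial vector field acting on $E$ and $E'$, respectively.
The spaces $V^k_y$ are those of $E$.
Proposition \ref{prop:invariance} implies that, for $y\in M^\circ$,
\begin{equation}\label{eq:action}
T\,(UV_y^k)\subset UV_y^{k+m}\qquad\text{if $T\in\Psi(M;E')$ has order $m$ at $y$}
\end{equation}

\begin{lemma}\label{lem:shift}
For each $y\in M^\circ$ there is a unique $z(y)\in\CC$ with
\begin{equation}\label{eq:z}
\alpha(R_y)-R_y'-z(y)\in\F_y^{-1}
\end{equation}
It does not depend on the choices made in the definition of $R_y$ and $R'_y$.
For all $k\in\ZZ$,
\[ \big(R_y'+Q+z(y)+k\big)\,UV_y^k\subset UV_y^{k-1}\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:invariance}, the operator $\alpha(R_y)$ belongs to $\F^0_y$ and satisfies \eqref{eq:radialF}.
So does $R'_y$.
Their difference $B$ therefore satisfies $[B,\Psi^m]\subset\F_y^{m-1}$.
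Proposition \ref{prop:commutator}, with $w=1$, gives \eqref{eq:z}.
Uniqueness and independence of choices hold because $1\notin\F_y^{-1}$, and because the radial vector fields are well defined modulo $\F_y^{-1}$.

By \eqref{eq:radialV}, $\alpha(R_y)+Q+k$ maps $UV_y^k$ into $UV_y^{k-1}$.
The last statement now follows from \eqref{eq:action} and \eqref{eq:z}.
\end{proof}

\section{The kernel of the intertwining operator}\label{sec:kernel}

The purpose of this section is to prove that $U\in\Psi^z(M;E,E')$.
So far we have information about $U\delta_y$ for one $y\in M^\circ$ at a time, with no uniformity in $y$.
To obtain uniformity we work with kernels on $M\times M$.

\subsection{A module of kernels}
Let $\N^k$ be the space of Schwartz kernels of the operators in
\[ U\Psi^k(M;E)=\Psi^k(M;E')U\]
and let $\N$ be the union of the $\N^k$, $k\in\ZZ$.
Composition on either side with an operator of order $m$ maps $\N^k$ to $\N^{k+m}$.

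Since $U$ is continuous on smooth sections, for each $L$ there is an $L'$ such that $U$ is bounded from $C^{L'}$ to $C^L$.
Composition on the left with $U$ then takes $C^{L+L'}$ kernels to $C^L$ kernels.
The same is true of $U^{-1}$. In particular,
\begin{equation}\label{eq:regular}
\N^k\subset C^L\qquad\text{if $k$ is sufficiently negative, depending on $L$}
\end{equation}

\begin{lemma}\label{lem:module}
Each $\N^k$ is closed under multiplication by $C^\infty(M\times M)$.
The kernels in $\N$ are smooth off the diagonal.
\end{lemma}

\begin{proof}
Multiplication of a kernel by $f(x)-f(y)$ corresponds to the commutator with $f$.
For $P\in\Psi^k$,
\[ fUP-UPf=U\big((\alpha^{-1}(f)-f)P+[f,P]\big)\]
By \eqref{eq:phi} and (P2) we conclude that
\begin{equation}\label{eq:lower}
(f(x)-f(y))\,\N^k\subset\N^{k-1}
\end{equation}
Let $h\in C^\infty(M\times M)$ and $K\in\N^k$.
Embed $M$ in a Euclidean space, and extend $h$ in the first variable by means of a tubular neighborhood.
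Expand $h$ in powers of $x-y$ by Taylor's formula, with a remainder of degree $n$.
The coefficients of the Taylor polynomial are smooth functions of $y$.
By \eqref{eq:lower}, the product of this polynomial with $K$ is in $\N^k$.
The product of the remainder with $K$ is a finite sum of smooth functions times elements of $\N^{k-n}$.
By \eqref{eq:regular},
\[ hK\in\N^k+C^L\qquad\text{for every }L\]
If $h$ vanishes near the diagonal, the Taylor polynomials are zero, and $hK$ is smooth.

In general, let $T$ be the operator with kernel $hK$.
For each $L$ there is $P_L\in\Psi^k$ such that $U^{-1}T-P_L$ has a $C^L$ kernel.
Then $P_{L+1}-P_L\in\Psi^{-L}$.
By (P3) there is $P\in\Psi^k$ with $P-P_L\in\Psi^{-L}$ for all $L$.
The kernel of $U^{-1}T-P$ is smooth, and so $U^{-1}T\in\Psi^k$.
\end{proof}

Differentiation of a kernel in $x$ or in $y$ is, up to terms of order zero, composition on the left or on the right with an operator $\nabla_X\in\Psi^r$.
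It follows from Lemma \ref{lem:module} that every first order differential operator $D$ on $M\times M$ satisfies
\begin{equation}\label{eq:crude}
D\N^k\subset\N^{k+r}\qquad k\in\ZZ
\end{equation}
The next lemma allows us to improve this bound by working at one point at a time.

\begin{lemma}\label{lem:test}
If $K\in\N$ and $K(\,\cdot\,,y)\in UV_y^k$ for all $y\in M^\circ$, then $K\in\N^k$.
\end{lemma}

\begin{proof}
Write $K=K_{UP}$ with $P\in\Psi^l$.
Then $P\delta_y\in V_y^k$ for $y\in M^\circ$.
If $l>k$, the symbol $\sigma^l_y(P)$ vanishes on $M^\circ$, and hence everywhere.
So $P\in\Psi^{l-1}$, and we can repeat the argument.
\end{proof}

\subsection{The radial equation}
Fix a patch $\Omega$ with coordinates $(y,\xi)$.
Let $\N^k_\Omega\subset\N^k$ be the subspace of kernels with compact support in $\Omega$.
On $\Omega$ we have the vector field
\[ R=\sum w_i\xi_i\frac{\partial}{\partial\xi_i}\]
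Derivatives in $y$ are now taken at fixed $\xi$, so they commute with $R$.
A differential operator on $\Omega$ acts on a given $K\in\N^k_\Omega$ as an operator on $M\times M$, after multiplication by a cut-off that is $1$ near the support of $K$.
Thus \eqref{eq:crude} applies.

\begin{lemma}\label{lem:radial}
The function $z$ extends from $M^\circ$ to a smooth function on $M$.
For all $k\in\ZZ$,
\begin{equation}\label{eq:fiber}
\xi_i\,\N_\Omega^k\subset\N_\Omega^{k-w_i}\qquad\frac{\partial}{\partial\xi_i}\N_\Omega^k\subset\N_\Omega^{k+w_i}
\end{equation}
\begin{equation}\label{eq:radialN}
\big(R+Q+z(y)+k\big)\,\N_\Omega^k\subset\N_\Omega^{k-1}
\end{equation}
\end{lemma}

\begin{proof}
The operators in \eqref{eq:fiber} map $\N^k_\Omega$ into $\N$, and they act on each distribution $K(\,\cdot\,,y)$ separately.
So \eqref{eq:fiber} follows from \eqref{eq:xi}, \eqref{eq:action} and Lemma \ref{lem:test}.

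Let $y_0\in M$.
Choose a patch that contains $(y_0,0)$, and a cut-off $\chi$ on this patch that is $1$ near $(y_0,0)$.
By Lemma \ref{lem:module} and \eqref{eq:fiber},
\[ (R+Q)(\chi K_U)=K_{UP}\qquad\text{for some }P\in\Psi^0\]
For $y$ near $y_0$, the distribution $(\chi K_U)(\,\cdot\,,y)$ differs from $U\delta_y$ by a smooth section.
Smooth sections belong to $UV_y^k$ for every $k$.
So Lemma \ref{lem:shift}, with $k=0$, gives
\[ \sigma^0_y(P)=-z(y)\]
for $y\in M^\circ$ near $y_0$.
The left hand side is smooth in $y$.
Since $M^\circ$ is dense, $z$ has a unique smooth extension to $M$.

The operator in \eqref{eq:radialN} now has smooth coefficients, so it maps $\N^k_\Omega$ into $\N$.
Lemmas \ref{lem:shift} and \ref{lem:test} give \eqref{eq:radialN}.
\end{proof}

The radial equation also controls the derivatives along the diagonal.

\begin{lemma}\label{lem:tangential}
The derivatives $\partial/\partial y_i$ preserve each $\N_\Omega^k$.
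The function $z$ is constant.
\end{lemma}

\begin{proof}
Let $D=\partial/\partial y_i$.
Suppose that $n\ge0$ is an integer with $D\N_\Omega^k\subset\N_\Omega^{k+n}$ for all $k$.
By \eqref{eq:crude} this is true for $n=r$.
Take $K\in\N^k_\Omega$.
Applying $D$ to \eqref{eq:radialN} we get
\[ (R+Q+z+k)DK+(Dz)K\in\N_\Omega^{k+n-1}\]
Applying \eqref{eq:radialN} to $DK$ we get
\[ (R+Q+z+k+n)DK\in\N_\Omega^{k+n-1}\]
The difference is
\begin{equation}\label{eq:difference}
n\,DK-(Dz)K\in\N_\Omega^{k+n-1}
\end{equation}
If $n\ge1$ then $(Dz)K\in\N_\Omega^{k+n-1}$, and we conclude that $DK\in\N_\Omega^{k+n-1}$.
By descending induction we may take $n=0$, which is the first statement.

With $n=0$, \eqref{eq:difference} says that $(Dz)K\in\N_\Omega^{k-1}$.
Take $k=0$ and $K=\chi K_U$, as in the previous proof.
For $y$ near $y_0$ we find $(Dz)(y)\,\delta_y\in V_y^{-1}$, and so $(Dz)(y)=0$.
Since $M$ is connected, $z$ is constant.
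\end{proof}

\subsection{The asymptotic expansion}
Let
\[ \Theta=\sum w_i\eta_i\frac{\partial}{\partial\eta_i}\]

\begin{lemma}\label{lem:ode}
Let $\mu\in\CC$ and $\nu\in\RR$, with $\nu\ne\re\mu$.
Then $\Theta-\mu$ maps $S^\nu$ onto $S^\nu$.
\end{lemma}

\begin{proof}
Write $\eta=t\cdot\theta$, with $t\ge1$ and $\theta$ in the Euclidean unit sphere.
Then $\Theta=t\partial_t$.
A function is in $S^\nu$ if and only if all its derivatives with respect to $t\partial_t$, $\theta$ and $y$ are $O(t^\nu)$.
For $g\in S^\nu$, a solution $f\in S^\nu$ of $(\Theta-\mu)f=g$ is
\[ f=t^\mu\int_1^t\tau^{-\mu-1}g\,d\tau\quad\text{if }\nu>\re\mu\qquad\quad f=-t^\mu\int_t^\infty\tau^{-\mu-1}g\,d\tau\quad\text{if }\nu<\re\mu\]
where $g$ is evaluated at $(y,\tau\cdot\theta)$.
\end{proof}

\begin{proposition}\label{prop:kernel}
We have $U\in\Psi^z(M;E,E')$ and $U^{-1}\in\Psi^{-z}(M;E',E)$.
\end{proposition}

\begin{proof}
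By \eqref{eq:regular} there is $k_0\ge0$ such that the kernels in $\N^{-k_0}$ are continuous.
The elements of $\N_\Omega^{-k_0}$ then have bounded Fourier transforms in $\xi$.

Let $n\ge k_0$, and let $q(y,\eta)$ be the Fourier transform of an element of $\N_\Omega^{-n}$.
By \eqref{eq:fiber} and Lemma \ref{lem:tangential}, the function $\eta_i^a\,\partial_y^\beta\partial_\eta^\gamma q$ is bounded whenever
\[ aw_i\le n+|\gamma|-k_0\]
At a given $\eta$, choose $i$ with $|\eta_i|^{1/w_i}=\|\eta\|$, and take the largest such integer $a$.
Since $w_i\le r$, this shows that
\begin{equation}\label{eq:estimate}
q\in S^{k_0+r-n}
\end{equation}

Now let $\chi\in C_c^\infty(\Omega)$, and let $p(y,\eta)$ be the Fourier transform of $\chi K_U\in\N^0_\Omega$.
It is a smooth function.
Define
\[ q_0=p\qquad q_{j+1}=(\Theta-z+j)\,q_j\]
The Fourier transform takes $R+Q$ to $-\Theta$.
By \eqref{eq:radialN}, $q_n$ is the Fourier transform of an element of $\N_\Omega^{-n}$.
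Fix a real number $c\ge k_0+r$ with $c\notin\re z+\ZZ$.
For $n\ge k_0$, \eqref{eq:estimate} gives $q_n\in S^{c-n}$.

Let $\mathcal{H}^\mu$ denote the smooth functions that are homogeneous of degree $\mu$ in $\eta\ne0$.
We claim that, on $|\eta|\ge1$,
\begin{equation}\label{eq:expansion}
q_j\in\mathcal{H}^{z-j}+\mathcal{H}^{z-j-1}+\cdots+\mathcal{H}^{z-n+1}+S^{c-n}\qquad 0\le j\le n
\end{equation}
For $j=n$ there are no homogeneous terms, and this has just been shown.
The operator $\Theta-z+j$ has kernel $\mathcal{H}^{z-j}$.
It acts by a nonzero scalar on $\mathcal{H}^{z-i}$ for $i>j$, and it maps $S^{c-n}$ onto itself by Lemma \ref{lem:ode}.
So \eqref{eq:expansion} for $j+1$ implies \eqref{eq:expansion} for $j$.

Take $j=0$ and let $n\to\infty$.
The term of degree $z-i$ in \eqref{eq:expansion} is uniquely determined by $p$ as soon as $c-n<\re z-i$.
It follows that $p$ is polyhomogeneous of order $z$.
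By Lemma \ref{lem:module}, $K_U$ is smooth off the diagonal.
Hence $U\in\Psi^z$.

Finally, apply $\alpha^{-1}$ to \eqref{eq:z} and use Proposition \ref{prop:invariance},
\[ \alpha^{-1}(R'_y)-R_y+z\in\F_y^{-1}\]
The number associated with $\alpha^{-1}$ is therefore $-z$, and $U^{-1}\in\Psi^{-z}$.
\end{proof}

\section{Proof of the isomorphism theorem}\label{sec:proof}

It remains to assemble the results of the previous sections, and to treat the algebras of order zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:spatial} we have $\alpha(P)=UPU^{-1}$.
In case (b), conjugation by $U$ extends $\alpha$ to an order-preserving isomorphism, by Lemma \ref{lem:orderzero} below.
So we may assume that we are in case (a).
The diffeomorphism $\varphi$ is filtered by Corollary \ref{cor:filtered}.
By Proposition \ref{prop:kernel}, the operator $A=\varphi_*^{-1}U$ has order $z$, and its inverse has order $-z$.
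This proves \eqref{eq:main}.

Formula \eqref{eq:main} implies \eqref{eq:phi}, so $\varphi$ is unique.
The operator $U$, and hence $A$, is unique up to a scalar by Proposition \ref{prop:spatial}.
The principal symbol of order $z$ of $A$ is invertible.
So $z$ is the degree of the first nonzero term in the expansion of $A$, and is unique as well.
\end{proof}

\begin{lemma}\label{lem:orderzero}
Let $\alpha\colon\Psi^0(M;E)\to\Psi^0(M';E')$ be an algebra isomorphism, and let $U$ be as in Proposition \ref{prop:spatial}.
Then
\[ U\Psi^m(M;E)U^{-1}=\Psi^m(M';E')\qquad m\in\ZZ\]
\end{lemma}

\begin{proof}
The smoothing operators are the operators that map distributions continuously to smooth sections.
Hence $\alpha(\Psi^{-\infty})=\Psi^{-\infty}$.

We claim that $\Psi^{-1}/\Psi^{-\infty}$ is the Jacobson radical of $\Psi^0/\Psi^{-\infty}$.
It is contained in the radical, because for $P\in\Psi^{-1}$ an asymptotic sum of the series $\sum P^j$ inverts $1-P$.
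Conversely, suppose that $P$ represents an element of the radical.
Then $\lambda-P^*P$ is invertible modulo $\Psi^{-\infty}$ for all $\lambda\ne0$.
With $s=\sigma^0_y(P)$, it follows from (P5) that $s^*s$ is a bounded selfadjoint operator with spectrum $\{0\}$.
So $s=0$ for every $y$, and $P\in\Psi^{-1}$.
This proves the claim, and therefore $\alpha(\Psi^{-1})=\Psi^{-1}$.

By (P4) there are invertible operators $\Lambda$ on $M$ and $\Lambda'$ on $M'$, of order $-1$, whose inverses have order $1$.
Then
\[ \Psi^m(M;E)=\Psi^0(M;E)\,\Lambda^{-m}\qquad m\in\ZZ\]
Taking $m=-1$ and applying $\alpha$, we see that $\Lambda'=P\alpha(\Lambda)$ for some $P\in\Psi^0(M';E')$.
Thus,
\[ U\Lambda U^{-1}\in\Psi^{-1}\qquad U\Lambda^{-1}U^{-1}=(\Lambda')^{-1}P\in\Psi^1\]
Hence $U\Psi^mU^{-1}\subset\Psi^m$ for all $m$.
The same argument for $\alpha^{-1}$ gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
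The first statement follows from Theorem \ref{thm:main} and (P1).
For the second, note that conjugation by a filtered diffeomorphism preserves complex orders.
Therefore $\alpha\mapsto(z,\varphi)$ is a homomorphism
\[ \Aut\Psi^0(M)\to\CC\times\Aut(M,H)\]
It is surjective by (P4).
Its kernel consists of the conjugations by operators $A$ with $A,A^{-1}\in\Psi^0(M)$, which are the inner automorphisms.
\end{proof}

\begin{example}\label{ex:sphere}
The sphere $S^3$ carries contact structures that are not contactomorphic \cite{Be83}.
Every plane bundle on $S^3$ is trivial.
So the bundles of osculating groups of these structures are isomorphic, and so are their algebras of principal symbols.
By Corollary \ref{cor:main}, their algebras $\Psi^0$ are not isomorphic.
\end{example}

\begin{example}
Let $M$ be a closed connected $5$-manifold with a distribution of growth $(2,3,5)$.
By the work of Cartan \cite{Ca10}, $\Aut(M,H)$ is a Lie group of dimension at most $14$.
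In this case $\Out\Psi^0(M)$ is a finite dimensional Lie group.
\end{example}

\begin{remark}
Some assumption on the osculating groups is needed.
For the trivial filtration in dimension at least two, conjugation by the wave operator $e^{it\sqrt\Delta}$ of a Riemannian metric, with small $t\ne0$, is an order-preserving automorphism that is not of the form \eqref{eq:main}.
\end{remark}

\begin{remark}
In case (a) of Theorem \ref{thm:main}, preservation of the order is not automatic.
Let $S\in\Psi^0(M)$ be a generalized Szeg\H{o} projection on a cooriented contact manifold \cite{EM98}.
Its symbol is not constant on the fibers.
By Lemma \ref{lem:lines} there is a vector field $X$ for which
\[ [S,X]=SX(1-S)-(1-S)XS\]
is not in $\Psi^0$.
Let $T$ be one of the two operators on the right that is not in $\Psi^0$.
Then $T^2=0$, and
\[ (1+T)S(1+T)^{-1}=S\pm T\]
So $\Psi(M)$ has inner automorphisms that do not preserve the order.
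We do not classify the isomorphisms of $\Psi(M)$ that fail to preserve the order.
\end{remark}

\appendix
\section{Isomorphisms are spatial}

An isomorphism between operator algebras that contain enough finite rank operators is implemented by a map of the underlying spaces.
The idea is due to Eidelheit \cite{Ei40}, and it is used for classical pseudodifferential operators in \cite{DS76,MM17}.
We include the argument because we need it for $\Psi^0$ as well as for $\Psi$.

\begin{proposition}\label{prop:spatial}
Let $\alpha$ be an algebra isomorphism $\Psi(M;E)\to\Psi(M';E')$ or $\Psi^0(M;E)\to\Psi^0(M';E')$.
There is a topological isomorphism
\[ U\colon C^\infty(M;E)\to C^\infty(M';E')\]
with $\alpha(P)=UPU^{-1}$.
It is unique up to a scalar, and it extends to a topological isomorphism of the spaces of distributions.
\end{proposition}

\begin{proof}
Denote the two algebras by $\mathcal{A}$ and $\mathcal{A}'$.
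They are closed under formal adjoints.
For smooth sections $u,v$ they contain the operator $u\otimes v=\langle\,\cdot\,,v\rangle u$.

Fix $e=u_0\otimes v_0\in\mathcal{A}$ with $\langle u_0,v_0\rangle=1$. Then
\begin{equation}\label{eq:corner}
ePe=\langle Pu_0,v_0\rangle\,e\qquad P\in\mathcal{A}
\end{equation}
So $e'=\alpha(e)$ is a nonzero idempotent with $e'\mathcal{A}'e'=\CC e'$.
If $u\ne0$ is a smooth section with $e'u=u$, then $e'(u\otimes u)e'=u\otimes(e')^*u$ is a nonzero multiple of $e'$.
Hence $e'=u_0'\otimes v_0'$ for smooth sections $u_0'$, $v_0'$.

Every smooth section of $E$ can be written as $Pu_0$, and also as $P^*v_0$, with suitable $P\in\mathcal{A}$.
We have $Pu_0=0$ if and only if $Pe=0$, and $P^*v_0=0$ if and only if $eP=0$.
The same holds on $M'$.
Therefore the formulas
\[ U(Pu_0)=\alpha(P)u_0'\qquad W(P^*v_0)=\alpha(P)^*v_0'\]
define linear bijections from $C^\infty(M;E)$ to $C^\infty(M';E')$.
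By construction, $UP=\alpha(P)U$.
Applying $\alpha$ to \eqref{eq:corner} gives $\langle\alpha(P)u_0',v_0'\rangle=\langle Pu_0,v_0\rangle$ for all $P$, and hence
\[ \langle Uu,Wv\rangle=\langle u,v\rangle\]
It follows that $U$ and $W$ have closed graphs.
They are thus isomorphisms of Fr\'echet spaces, and the adjoint of $W^{-1}$ extends $U$ to distributions.
Finally, a linear map that commutes with all operators $u\otimes v$ is a scalar.
This gives uniqueness.
\end{proof}

\end{document}
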